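\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Inf}{\mathsf{Inf}}
\DeclareMathOperator{\Res}{\mathsf{Res}}
\DeclareMathOperator{\FM}{\mathsf{FM}}
\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\reg}{\mathcal O}
\newcommand{\eps}{\varepsilon}

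\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Lift and descent of Fourier-Mukai transforms]{A short proof of the criterion for lift and descent of Fourier-Mukai transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Krug and Sosna on lifting Fourier-Mukai transforms to equivariant derived categories. Fully faithful functors, equivalences and spherical functors are all handled by the uniqueness of adjoints, and spherical functors need no extra hypothesis. For $\IP^n$-functors the original statement has an exception, which can only occur if the cotwist has order $n+1$. We prove the sharp statement and give a counterexample in the exceptional case.
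\end{abstract}
\maketitle

\section{Introduction}
Given a functor between the derived categories of two smooth projective varieties, one would like to know whether it induces a functor between covers or quotients of these varieties, and which of its properties survive. The model result is due to Bridgeland and Maciocia \cite{BM} and concerns varieties whose canonical bundles have finite order:

\emph{Derived equivalences between such varieties lift to the canonical covers, and equivalences between the canonical covers which intertwine the deck transformations descend.}

Other cyclic covers are treated in \cite{LP}, and arbitrary finite groups of automorphisms in \cite{Plo}. Krug and Sosna \cite[Thms.\ 1.1 \& 3.16]{KS} gave a common generalisation, which allows stacks and includes spherical and $\IP^n$-functors. In this note we reprove their theorem in the following form. The terminology is recalled in Sections \ref{lifts} and \ref{geom}, and the version for general groups of standard autoequivalences is Theorem \ref{main}.

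\begin{theorem}\label{introthm}
Consider Galois covers $\widetilde\cX\to\cX$ and $\widetilde\cY\to\cY$ of smooth projective stacks, an isomorphism $\mu\colon H\to H'$ between their groups, and $\Phi=\FM_P\colon\Db(\widetilde\cX)\to\Db(\widetilde\cY)$. Every $\mu$-linearisation of $P$ yields a $\hat\mu$-equivariant descent $\Psi\colon\Db(\cX)\to\Db(\cY)$ with the following properties.
\begin{enumerate}
\item[(i)] If $\Phi$ is fully faithful, an equivalence, or spherical, then so is $\Psi$.
\item[(ii)] Let $P$ be a $\IP^n$-kernel whose cotwist kernel $D$ satisfies
\begin{equation}\label{V}
\Hom(\reg_\Delta,D^{\star i})=0\quad\text{for }1\le i\le n.
\end{equation}
Then $\Psi$ is a $\IP^n$-functor if and only if $D$ is $H$-invariant. The invariance is automatic unless $D^{\star(n+1)}\cong\reg_\Delta$.
\end{enumerate}
For abelian groups the same holds for lifts of transforms $\Db(\cX)\to\Db(\cY)$, with the character groups in place of $H$ and $H'$.

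For cyclic groups, every $\mu$-equivariant $\Phi$ has a $\hat\mu$-equivariant descent (or lift). Moreover, $P$ is then $\mu$-linearisable if it is $\mu$-invariant, and $\mu$-equivariance of $\Phi$ implies $\mu$-invariance of $P$ whenever $\Phi$ is fully faithful or, more generally, satisfies
\begin{equation}\label{neg}
\Hom(\Phi(E),\Phi(E')[j])=0\quad\text{for all coherent sheaves $E,E'$ and all $j<0$.}
\end{equation}
\end{theorem}

This differs from the statement in \cite{KS} in three respects. First, we need no vanishing condition for spherical functors, and in the cyclic case $P$ need not be simple. Second, (ii) is asserted in \cite{KS} without the exception. In that form it is false, already for \'etale double covers of surfaces; see Appendix \ref{example}. The applications in \cite{KS} involve cotwists of infinite order and are not affected. Third, for a spherical or $\IP^n$-functor violating (\ref{neg}), we show that a cyclic descent inherits this property only when the kernel, and not just the functor, is invariant. The proof in \cite{KS} is subject to the same restriction (see \cite[Lem.\ 3.19(iv)]{KS}), although \cite[Thm.\ 1.1]{KS} does not display it. We do not know whether it can be removed.

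Following \cite{Plo}, the proof in \cite{KS} linearises the explicit formula for the adjoint kernel. The result is a priori correct only up to a character. For equivalences this ambiguity is controlled by the classification of linearisations of simple objects. For spherical and $\IP^n$-kernels a second argument corrects the character, averages the counit and verifies the triangle identities again. We let the adjunction determine the linearisation instead (Lemma \ref{adj}), and all of these steps disappear. Part (i) then holds because forgetting linearisations reflects isomorphisms. For (ii), we average one morphism $D\to P^R\star P$ and take its powers, rather than making the given decomposition of $P^R\star P$ equivariant.

The idea of Lemma \ref{adj} is not new. It is an instance of doctrinal adjunction \cite{Kel}. For functors it is due to Shinder \cite[Prop.\ 3.13]{Shi}, who uses the calculus of mates, and to Sun \cite[Lem.\ 2.19]{Sun}, and their versions already give the fully faithful case and the case of equivalences. Here we apply it to kernels, where cones are available. The use of powers of a generator is modelled on $\IP$-objects \cite{HT} and split $\IP$-functors \cite{Add,AL}. For cyclic groups we use the extraction of roots familiar from Clifford theory.

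Section \ref{prelim} lists the standard facts that we use. Section \ref{lifts} contains the proof, Section \ref{geom} translates the result to Galois covers, and the appendix gives the counterexample.

\smallskip
\textbf{Conventions.} We work over $\IC$. Groups are finite. Stacks are smooth and projective in the sense of \cite{KS}; in particular they are connected proper Deligne-Mumford stacks with trivial generic stabiliser. Functors are $\IC$-linear and derived, and isomorphisms of exact functors respect the shift. Numbers in references to \cite{KS} are those of the arXiv version.

\section{Preliminaries}\label{prelim}
\subsection{Equivariant categories}\label{equiv}
Let a group $H$ act on a $\IC$-linear additive category $\cT$, by autoequivalences $h^*$ and associative isomorphisms $g^*h^*\cong(hg)^*$, which we suppress. An object $E$ is \emph{invariant} if $h^*E\cong E$ for all $h$. A \emph{linearisation} of $E$ is a family of isomorphisms $\lambda_h\colon E\to h^*E$ with $g^*\lambda_h\circ\lambda_g=\lambda_{hg}$. Linearised objects form a category $\cT^H$, in which the morphisms $(E,\lambda)\to(E',\lambda')$ are the $f\colon E\to E'$ fixed by all the operators $f\mapsto(\lambda'_h)^{-1}\circ h^*f\circ\lambda_h$. We call these morphisms \emph{equivariant}. A character $\chi\in\hat H$ acts on $\cT^H$ by the \emph{twist} $\lambda_h\mapsto\chi(h)\lambda_h$.

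The inverse of an equivariant isomorphism is equivariant, so the forgetful functor $\Res\colon\cT^H\to\cT$ reflects isomorphisms. It has the two-sided adjoint $\Inf\colon E\mapsto\bigoplus_hh^*E$, and the identity of $\cT^H$ is a direct summand of $\Inf\circ\Res$; see \cite[Sect.\ 3]{Ela}.

If $\cT=\Db(\cB)$ and the action comes from the abelian category $\cB$, then $\cT^H\cong\Db(\cB^H)$; see \cite{Chen} or \cite[Sect.\ 7]{Ela}. Thus $\cT^H$ is triangulated, and $\Res$ and $\Inf$ are exact. A functor $G$ with values in $\cT^H$ which commutes with shifts is exact as soon as $\Res\circ G$ is, being a direct summand of $\Inf\circ\Res\circ G$.

\subsection{Kernels and their adjoints}\label{kernels}
A \emph{kernel} from $\cX$ to $\cY$ is an object $P\in\Db(\cX\times\cY)$. Kernels are the $1$-morphisms of a $2$-category, with composition
\[Q\star P=\pr_{\cX\cZ*}(\pr_{\cY\cZ}^*Q\otimes\pr_{\cX\cY}^*P)\]
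and identities $\reg_\Delta$. Viewing objects of $\Db(\cX)$ as kernels from a point, we have $\FM_P=P\star(-)$.

An \emph{adjunction} $P\dashv R$ consists of a unit $\eta\colon\reg_\Delta\to R\star P$ and a counit $\eps\colon P\star R\to\reg_\Delta$ satisfying the triangle identities. By Serre duality, every kernel has adjoints $P^L\dashv P\dashv P^R$; see \cite[Sect.\ 3]{CW}. As in any $2$-category, adjoints are unique: given adjunctions $P\dashv R$ and $P'\dashv R'$ and an isomorphism $a\colon P\to P'$, there is exactly one isomorphism $b\colon R\to R'$ with
\begin{equation}\label{partner}
(b\star a)\circ\eta=\eta',\qquad\eps'\circ(a\star b)=\eps.
\end{equation}
We call $b$ the \emph{partner} of $a$. The same holds for left adjoints.

The categories of kernels are Hom-finite and Krull-Schmidt, and $\End(\reg_\Delta)=\IC$. A kernel inducing the zero functor vanishes, as one sees by evaluating on $x_*\IC$ for all points $x\colon\Spec\IC\to\cX$. Applied to the cones of $\eta$ and $\eps$, this shows that the kernel $D$ of an equivalence is invertible under $\star$. In particular, $\End(D)=\IC$. From now on we write $D^i$ for $D^{\star i}$.

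\section{Lifts of kernels to equivariant categories}\label{lifts}
\subsection{Linearised kernels}
A \emph{standard action} of $H$ on $\cX$ is an action on $\Coh(\cX)$ by functors $h^*=L_h\otimes\varphi_h^*(-)$, where the $\varphi_h$ form an action by automorphisms and the $L_h$ are line bundles with associative isomorphisms $L_g\otimes\varphi_g^*L_h\cong L_{hg}$. This includes the finite subgroups of $\Pic(\cX)\rtimes\Aut(\cX)$ acting categorically that are considered in \cite{KS}. We put $\Db_H(\cX)=\Db(\cX)^H$.

Let $H'$ have a standard action $(L',\varphi')$ on $\cY$, and let $\mu\colon H\to H'$ be an isomorphism. We identify the two groups by means of $\mu$. Using the dual isomorphisms for the $L_h^{-1}$, we obtain an action on kernels,
\[h^*P=(L_h^{-1}\boxtimes L'_h)\otimes(\varphi_h\times\varphi'_h)^*P.\]
The kernels which are linearised or invariant for this action are called \emph{$\mu$-linearised} or \emph{$\mu$-invariant}; we usually omit $\mu$.

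In a convolution, the two line bundles on the middle factor cancel. Hence base change and the projection formula give canonical identifications
\begin{equation}\label{compat}
h^*(Q\star P)=h^*Q\star h^*P,\qquad h^*\reg_\Delta=\reg_\Delta,
\end{equation}
compatible with the group law and with the associativity and unit constraints. So $\reg_\Delta$ is linearised, and linearised kernels compose by $(Q,\kappa)\star(P,\nu)=(Q\star P,\kappa\star\nu)$. In particular, $\cP=(P,\nu)$ defines the exact functor
\[\FM_\cP=\cP\star(-)\colon\Db_H(\cX)\to\Db_H(\cY),\]
which is the transform of $\mu$-type of \cite{KS}.

\begin{definition}\label{liftdef}
A \emph{lift} of an exact functor $F\colon\Db(\cX)\to\Db(\cY)$ is an exact functor $\widetilde F\colon\Db_H(\cX)\to\Db_H(\cY)$ with $\Res\circ\widetilde F\cong F\circ\Res$ and $\widetilde F\circ\Inf\cong\Inf\circ F$. It is \emph{$\hat\mu$-equivariant} if it commutes with the twist by every character. The functor $F$ is \emph{$\mu$-equivariant} if $F\circ h^*\cong h^*\circ F$ for every $h\in H$.
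\end{definition}

\subsection{Lifts of adjunctions and equivalences}
Fix a linearised kernel $\cP=(P,\nu)$.

\begin{lemma}\label{adj}
The kernels $P^L$ and $P^R$ have linearisations for which the units and counits of $P^L\dashv P\dashv P^R$ are equivariant. The same morphisms therefore define adjunctions $\cP^L\dashv\cP\dashv\cP^R$ of linearised kernels.
\end{lemma}
\begin{proof}
By (\ref{compat}), the morphisms $h^*\eta$ and $h^*\eps$ form an adjunction $h^*P\dashv h^*P^R$. Let $\rho_h\colon P^R\to h^*P^R$ be the partner of $\nu_h$. Both $g^*\rho_h\circ\rho_g$ and $\rho_{hg}$ are partners of $g^*\nu_h\circ\nu_g=\nu_{hg}$, so they agree. Thus $\rho$ is a linearisation, and the equations (\ref{partner}) say that $\eta$ and $\eps$ are equivariant. The argument for $P^L$ is the same.
\end{proof}

\begin{prop}\label{ff}
The functor $\FM_\cP$ is a $\hat\mu$-equivariant lift of $\FM_P$. If $\FM_P$ is fully faithful or an equivalence, then so is $\FM_\cP$.
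\end{prop}
\begin{proof}
By construction, $\FM_\cP$ commutes with twists and with $\Res$. Likewise $\Res\circ\FM_{\cP^R}=\FM_{P^R}\circ\Res$, and taking left adjoints gives $\FM_\cP\circ\Inf\cong\Inf\circ\FM_P$.

A left adjoint functor is fully faithful exactly when the unit is invertible, and an equivalence exactly when the unit and counit are. Now $\Res$ takes the unit and counit of $\FM_\cP\dashv\FM_{\cP^R}$ to those of $\FM_P\dashv\FM_{P^R}$, and it reflects isomorphisms.
\end{proof}

\subsection{Lifts of spherical and $\IP^n$-kernels}
The kernel $A=P^R\star P$ is an algebra with unit $\eta$ and multiplication $m=P^R\star\eps\star P$. The unit $\eta_L$ of $P^L\dashv P$ gives linear bijections
\[\Hom(A,M)\to\Hom(P^R,M\star P^L),\qquad a\mapsto a^\sharp=(a\star P^L)\circ(P^R\star\eta_L).\]
The following are the definitions used in \cite{KS}; compare \cite{Add}. They apply word for word to linearised kernels, with $\cA=\cP^R\star\cP$ in place of $A$.

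\begin{definition}
The kernel $P$ is \emph{spherical} if, in an exact triangle $\reg_\Delta\xrightarrow{\eta}A\xrightarrow{\beta}C$, the \emph{cotwist kernel} $C$ induces an equivalence and $\beta^\sharp$ is invertible.

It is a \emph{$\IP^n$-kernel}, for $n\ge1$, if there are a \emph{cotwist kernel} $D$ inducing an equivalence and a decomposition $A\cong\bigoplus_{i=0}^nD^i$, with inclusions $\iota_i$ and projections $\alpha_i$, such that $\alpha_n^\sharp$ is invertible and, for $1\le i\le n$, the morphism
\[c_{ij}=\alpha_j\circ m\circ(\iota_1\star\iota_{i-1})\colon D^i\to D^j\]
is invertible for $j=i$ and zero for $j>i$.
\end{definition}

\begin{prop}\label{sph}
If $P$ is spherical, then so is $\cP$, and its cotwist kernel restricts to that of $P$.
\end{prop}
\begin{proof}
Complete $\eta$ to an exact triangle $\reg_\Delta\to\cA\xrightarrow{\beta}\cC$ of linearised kernels. Its restriction is a triangle defining the cotwist of $P$. Hence $\FM_\cC$ is an equivalence by Proposition \ref{ff}, and $\beta^\sharp$ is invertible because its restriction is.
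\end{proof}

For the next two statements, let $P$ be a $\IP^n$-kernel satisfying (\ref{V}). Since $D$ is invertible, we have
\begin{equation}\label{tri}
\End(D^i)=\IC,\qquad\Hom(D^i,D^j)=0\quad\text{for }0\le i<j\le n.
\end{equation}

\begin{lemma}\label{inv}
If $D^{n+1}\not\cong\reg_\Delta$, then $D$ is invariant.
\end{lemma}
\begin{proof}
We compute in the group of isomorphism classes of invertible kernels, where $D^i\neq1$ for $1\le i\le n+1$. Put $E=h^*D$. As $h^*A\cong A$, the Krull-Schmidt theorem gives
\[\{1,D,\ldots,D^n\}=\{1,E,\ldots,E^n\},\]
and this set does not contain $D^{-1}$. Write $E=D^k$ with $1\le k\le n$, and $D^{k-1}=E^j$ with $0\le j\le n$. Then $D^{-1}=E^{j-1}$, which forces $j=0$. Hence $E=D$.
\end{proof}

\begin{prop}\label{Pn}
The linearised kernel $\cP$ is a $\IP^n$-kernel if and only if $D$ is invariant. In this case it has a cotwist kernel which restricts to $D$.
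\end{prop}
\begin{proof}
If $\cP$ is a $\IP^n$-kernel with cotwist $\cD$, then $D\cong\Res\cD^i$ for some $i$ by Krull-Schmidt, so $D$ is invariant.

Conversely, let $D$ be invariant. We first linearise it. By (\ref{tri}), the unit $\eta$ is a non-zero multiple of $\iota_0$, and
\[\Hom(D,A)=\IC\iota_1\oplus N,\qquad N=\eta\circ\Hom(D,\reg_\Delta).\]
Let $\lambda$ be the linearisation of $\cA$. An isomorphism $\delta_h\colon D\to h^*D$ defines an automorphism $T_h\colon f\mapsto\lambda_h^{-1}\circ h^*f\circ\delta_h$ of $\Hom(D,A)$, which preserves $N$ because $\eta$ is equivariant. As $\delta_h$ is unique up to a scalar, exactly one choice makes $T_h$ the identity on the line $\Hom(D,A)/N$. We make this choice for every $h$. The automorphism defined by $g^*\delta_h\circ\delta_g$ is $T_gT_h$, so $g^*\delta_h\circ\delta_g=\delta_{hg}$ by uniqueness. We obtain a linearised kernel $\cD=(D,\delta)$, which induces an equivalence by Proposition \ref{ff}, and an equivariant morphism
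\[t=\frac1{|H|}\sum_{h\in H}T_h(\iota_1)\colon\cD\to\cA,\qquad t\in\iota_1+N.\]

Define its powers $t_i\colon\cD^i\to\cA$ by $t_0=\eta$ and $t_i=m\circ(t\star t_{i-1})$, so that $t_1=t$. By (\ref{tri}), we have $\alpha_jt_i=0$ for $j>i$. Expanding $t$ and $t_{i-1}$ into their components gives
\[\alpha_it_i=c_{ii}\circ(D\star\alpha_{i-1}t_{i-1})\quad\text{for }1\le i\le n,\]
since every other term factors through a morphism $D^l\to D^i$ with $l<i$. By induction, the triangular matrix $(\alpha_jt_i)$ has invertible diagonal entries. Therefore
\[(t_0,\ldots,t_n)\colon\bigoplus_{i=0}^n\cD^i\to\cA\]
is an isomorphism. Let $\alpha'_j$ be the projections of this decomposition. The new morphisms $c_{ij}$ are $\alpha'_jt_i$, which is the identity for $j=i$ and zero otherwise. Finally, $\Hom(A,D^n)=\IC\alpha_n$ by (\ref{tri}). So $\alpha'_n$ is a non-zero multiple of $\alpha_n$, and $(\alpha'_n)^\sharp$ is invertible.
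\end{proof}

We have arrived at the corrected form of \cite[Thm.\ 3.16]{KS}.

\begin{theorem}\label{main}
Suppose given standard actions of $H$ on $\cX$ and of $H'$ on $\cY$, an isomorphism $\mu\colon H\to H'$, and a $\mu$-linearised kernel $\cP=(P,\nu)$. Then $\FM_\cP\colon\Db_H(\cX)\to\Db_{H'}(\cY)$ is a $\hat\mu$-equivariant lift of $\FM_P$.
\begin{enumerate}
\item[(i)] If $\FM_P$ is fully faithful or an equivalence, then so is $\FM_\cP$.
\item[(ii)] If $P$ is spherical, then so is $\cP$. If moreover $\Hom(\reg_\Delta,C)=0$, the same vanishing holds for $\cP$.
\item[(iii)] If $P$ is a $\IP^n$-kernel satisfying (\ref{V}), then $\cP$ is a $\IP^n$-kernel satisfying (\ref{V}) if and only if $D$ is invariant. This is always the case if $D^{n+1}\not\cong\reg_\Delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Propositions \ref{ff}, \ref{sph} and \ref{Pn}, and Lemma \ref{inv}. The vanishing conditions are inherited because $\Res$ is faithful.
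\end{proof}

\subsection{Cyclic groups}
\begin{prop}\label{cyclic}
Let $H=\langle g\rangle$ be cyclic of order $r$.
\begin{enumerate}
\item[(i)] Every invariant kernel is linearisable.
\item[(ii)] Every $\mu$-equivariant exact functor $F$ has a $\hat\mu$-equivariant lift.
\item[(iii)] If $\FM_P$ is $\mu$-equivariant and satisfies (\ref{neg}), then $P$ is invariant.
\end{enumerate}
\end{prop}
\begin{proof}
Near each point of $\IC^*$, fix a branch of $x^{-1/r}$. For an automorphism $u$ in a Hom-finite category, put $\theta(u)=p(u)$, where the polynomial $p$ agrees with these branches to high order at the roots of the minimal polynomial of $u$. Then $\theta(u)^r=u^{-1}$. One polynomial serves for any two automorphisms. Hence $\theta$ commutes with linear functors, and $fu=u'f$ implies $f\theta(u)=\theta(u')f$.

(i) Choose an isomorphism $\sigma\colon P\to g^*P$. Its $r$-th iterate $u$ is an automorphism of $P$, and $g^*u\circ\sigma=\sigma\circ u$ because both sides are the $(r+1)$-st iterate. The same relation then holds for $\theta(u)$, so the $r$-th iterate of $\sigma\circ\theta(u)$ is $u\,\theta(u)^r=\id$. The iterates of $\sigma\circ\theta(u)$ thus form a linearisation.

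(ii) Apply this correction to an isomorphism $\sigma\colon Fg^*\to g^*F$. Now $u$ is a natural automorphism of $F$, and so is $\theta(u)$, formed object by object. We obtain isomorphisms $\sigma_h\colon Fh^*\to h^*F$ compatible with the group law and the shift. The functor $(E,\lambda)\mapsto(FE,(\sigma_h\circ F\lambda_h)_h)$ commutes with twists, with $\Res$ and, by means of $\bigoplus_h\sigma_h$, with $\Inf$. It is exact by Subsection \ref{equiv}.

(iii) By (\ref{compat}) we have $\FM_{h^*P}\circ h^*\cong h^*\circ\FM_P\cong\FM_P\circ h^*$. So $P$ and $h^*P$ induce isomorphic functors. A Fourier-Mukai transform satisfying (\ref{neg}) determines its kernel up to isomorphism; see \cite[Thm.\ 1.1 \& Rem.\ 4.1]{CS}.
\end{proof}

\section{Geometric interpretation}\label{geom}
A \emph{Galois cover} with group $H\subset\Aut(\widetilde\cX)$ is the quotient morphism $\pi\colon\widetilde\cX\to\cX=[\widetilde\cX/H]$. Let $\pi'\colon\widetilde\cY\to\cY$ be a second one. An exact functor $G\colon\Db(\cX)\to\Db(\cY)$ is a \emph{descent} of $\widetilde G\colon\Db(\widetilde\cX)\to\Db(\widetilde\cY)$, and $\widetilde G$ is a \emph{lift} of $G$, if
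\begin{equation}\label{desc}
G\circ\pi_*\cong\pi'_*\circ\widetilde G,\qquad\pi'^*\circ G\cong\widetilde G\circ\pi^*.
\end{equation}
As in \cite{KS}, a descent or lift induced by a linearised kernel is called spherical or $\IP^n$ if this kernel is.

\begin{proof}[Proof of Theorem \ref{introthm}]
The morphism $\pi$ is an $H$-torsor \cite[Thm.\ 4.1]{Rom}, so descent of sheaves gives $\Coh(\cX)\cong\Coh(\widetilde\cX)^H$; see \cite[Thm.\ 4.46]{Vis}. Here $\pi^*$ becomes $\Res$, and hence $\pi_*$ becomes $\Inf$. Thus (\ref{desc}) turns into Definition \ref{liftdef}, and Theorem \ref{main} gives the assertions on descent.

If $H$ is abelian, then $\pi_*\reg_{\widetilde\cX}=\bigoplus_{\chi\in\hat H}L_\chi$, where the eigensheaves $L_\chi$ are line bundles. The multiplication maps $L_\chi\otimes L_{\chi'}\to L_{\chi\chi'}$ are isomorphisms and define a standard action of $\hat H$ on $\cX$. A linearisation $\lambda$ of a sheaf $E$ is the same as a $\pi_*\reg_{\widetilde\cX}$-module structure, given by the maps $\lambda_\chi^{-1}\colon L_\chi\otimes E\to E$. Since $\pi$ is finite, we get $\Coh(\widetilde\cX)\cong\Coh(\cX)^{\hat H}$. This time $\pi_*$ becomes $\Res$, its adjoint $\pi^*$ becomes $\Inf$, and the deck transformations become the twists by characters of $\hat H$. Theorem \ref{main} now gives the assertions on lifts.

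In both situations, the assertions on cyclic groups are Proposition \ref{cyclic}.
\end{proof}

\appendix
\section{A $\IP^2$-functor which does not descend to one}\label{example}
We show that the exception in Theorems \ref{introthm} and \ref{main} occurs. The example uses the fact that pull-back along a cyclic cover is a $\IP$-functor; compare \cite[Sect.\ 7.3.6]{AL}.

Let $E'\to E$ be an isogeny of elliptic curves of degree $3$, and let $b_0$ be a point of order $2$ on an elliptic curve $B$. Consider the induced \'etale cover
\[f\colon Y=E'\times B\to X=E\times B.\]
The involution $g(e,b)=(-e,b+b_0)$ acts freely on both surfaces and commutes with $f$. Put $H=\langle g\rangle$. We have $f_*\reg_Y=\reg_X\oplus L\oplus L^2$, where $L$ is the pull-back of a line bundle of order $3$ on $E$. In particular, $f^*L\cong\reg_Y$ and $g^*L\cong L^{-1}\not\cong L$.

\begin{prop}
The kernel $P$ of $f^*\colon\Db(X)\to\Db(Y)$ is a linearisable $\IP^2$-kernel satisfying (\ref{V}), but no descent $\Psi\colon\Db(X/H)\to\Db(Y/H)$ of $f^*$ is a $\IP^2$-functor.
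\end{prop}
\begin{proof}
Let $\Gamma\subset Y\times X$ be the graph of $f$. Then $P$ is the transpose of $\reg_\Gamma$, and it is linearised because $\Gamma$ is $H$-stable. As $f$ is finite and \'etale, $P^L\cong P^R\cong\reg_\Gamma$, and $A=\Delta_*f_*\reg_Y$ with its usual multiplication. So $A=\reg_\Delta\oplus D\oplus D^2$ for $D=\Delta_*L$, and the $c_{ij}$ are as required. Condition (\ref{V}) holds because $L$ and $L^2$ have no non-zero sections. The morphism $\alpha_2^\sharp$ is non-zero, and its source and target are both isomorphic to $\reg_\Gamma$ since $f^*L$ is trivial. Hence it is invertible.

Suppose that a descent $\Psi$ is a $\IP^2$-functor, with right adjoint $\Psi^R$. Taking right adjoints in the first isomorphism of (\ref{desc}) gives $\pi^*\Psi^R\cong f_*\pi'^*$. Together with the second one, this yields
\[\pi^*\Psi^R\Psi(\reg_{X/H})\cong f_*f^*\reg_X\cong\reg_X\oplus L\oplus L^2.\]
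But $\Psi^R\Psi(\reg_{X/H})$ is a direct sum of three non-zero objects. By Krull-Schmidt one of them pulls back to $L$, which contradicts $g^*L\not\cong L$.
\end{proof}

\begin{remark}
The proof of \cite[Prop.\ 3.15]{KS} deduces from (\ref{V}) that $\Hom(D^i,h^*D^j)=0$ for $i<j$. This step presupposes that $D$ is invariant. In the example, $D\cong g^*D^2$.
\end{remark}

\end{document}
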